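\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Prime ideals of Chinese algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All prime ideals of the algebra $K[M]$ of the Chinese monoid $M$ of rank $n$
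over an arbitrary field $K$ are described, together with all inclusions
between them and the corresponding factor algebras. They are parametrized by
pairs consisting of a family of nested arcs and a suitably graded prime ideal
of $K[x_1,\ldots,x_n]$. The nilpotency index of the radical of $K[M]$ is shown
to be exactly $\lfloor (n-1)^2/2\rfloor+1$. It also follows that $K[M]$ is
catenary of classical Krull dimension $\lfloor 3n/2\rfloor$, and that every
homomorphic image of $K[M]$ has finitely many minimal primes and a nilpotent
Jacobson radical. Simple $K[M]$-modules are classified with no restriction on
the field.
\end{abstract}

\maketitle

\noindent{\footnotesize Mathematics Subject Classification:
16S15, 16S36, 16N20, 16N60, 20M25}

\tableofcontents

\section*{Introduction}

Let $n\geq 2$. The Chinese monoid of rank $n$ is the monoid $M$ with
generators $a_1,\ldots,a_n$ and defining relations
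\begin{equation}\label{rel}
a_ja_ia_k=a_ja_ka_i=a_ka_ja_i\quad\text{for } i\leq k\leq j.
\end{equation}
By \cite{cass}, each $w\in M$ can be written in exactly one way in the
canonical form
\begin{equation}\label{canon}
w=b_1b_2\cdots b_n,\qquad
b_l=(a_la_1)^{k_{l1}}\cdots(a_la_{l-1})^{k_{l,l-1}}a_l^{k_{ll}},
\qquad k_{lm}\geq 0.
\end{equation}
This monoid arose in the study of monoids having the same growth as the
plactic monoid \cite{duchamp}. Its algebra $K[M]$ over a field $K$ is known as
the Chinese algebra.

Prime ideals of $K[M]$ were first studied for $n=2$ in \cite{plactic} and for
$n=3$ in \cite{rank3}. For arbitrary $n$, Jaszu\'nska and Okni\'nski \cite{JO}
determined the minimal primes. Their main theorem matches these ideals with
certain diagrams of dots and arcs. Each minimal prime comes from a
homomorphism of $M$ into a product of copies of $\Z$ and of the bicyclic
monoid $B=\langle p,q\colon qp=1\rangle$. They also proved that the prime and
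Jacobson radicals of $K[M]$ agree. Ced\'o and Okni\'nski \cite{CO} then showed
that the minimal primes are finitely generated and that the radical is
nilpotent. Kubat and Okni\'nski \cite{KO} constructed all simple modules, and
hence all primitive ideals, when $K$ is uncountable and algebraically closed.

Our aim is to extend the main theorem of \cite{JO} from the minimal primes to
the whole partially ordered set $\Spec K[M]$, over every field, and to find
the exact nilpotency index of the radical. To our knowledge, neither was known
for general $n$. The method is to use the homomorphisms $M\to B$ attached to
all $\binom n2$ arcs simultaneously and to exploit a partial order on the
arcs. The only fact about $M$ needed for these two results is (\ref{canon}).

Several ingredients come from earlier work. Arcs, their homomorphisms to $B$,
and the central localization at the products $a_ja_i$ were introduced in
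\cite{JO}. Coordinates on $M$ which are affine in the exponents $k_{lm}$, like
those of Lemma~\ref{coord}, were obtained by Izhakian and Merlet \cite{IM}
from tropical representations. The functionals of Part~\ref{s-nil} encode an
action by partial shifts on lattice points, which for nested arcs appears in
\cite{KO}. The treatment of $K[B]$ by means of the idempotent $1-pq$ goes back
to Jacobson \cite{jac}. The primes of $K[B^d]$ were described, and this
algebra was shown to be catenary, by Bavula \cite{bav}.

Throughout, $K$ is any field, $R=K[M]$ and $\N=\{0,1,2,\ldots\}$. Ideals are
two-sided, modules are left modules, and $J(A)$ is the Jacobson radical of a
ring $A$. Integer vectors are compared coordinatewise, and their maxima are
taken coordinatewise. We put $c^+=\max\{c,0\}$ and $c^-=\max\{-c,0\}$.

In Section~\ref{r-arcs} we attach a prime ideal $P(C,\fa)$ of $R$ to a family
$C$ of nested arcs and a suitable prime ideal $\fa$ of $K[x_1,\ldots,x_n]$.
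Section~\ref{r-primes} leads to the main result, Theorem~\ref{main}. It states
that every prime of $R$ arises in this way exactly once, and it gives the
inclusions and the factor algebras. The minimal primes of \cite{JO} are those
with $C$ maximal and $\fa=0$. In Section~\ref{r-appl} we prove that
\[J(R)^m=0\quad\text{if and only if}\quad m>\lfloor (n-1)^2/2\rfloor\]
(Theorem~\ref{index}). We then remove the assumptions on the field from the
classification in \cite{KO}, extend the nilpotency theorem of \cite{CO} to all
homomorphic images of $R$, and compute the lengths of all saturated chains of
primes.

\section{Arcs and the associated ideals}\label{r-arcs}

Part~\ref{s-coord} introduces coordinates on $M$ in which multiplication has a
simple form. In Part~\ref{s-ideals} they are used to construct a family of
prime ideals.

\subsection{Arcs as coordinates on $M$}\label{s-coord}

\begin{df}
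An \emph{arc} is a pair $(i,j)$ with $1\leq i<j\leq n$, and $i,j$ are its
\emph{ends}. The set $\Lambda$ of arcs is ordered by
\[(i,j)\leq(i',j')\iff i\leq i'\text{ and }j\leq j'.\]
A \emph{nest} is an antichain in $\Lambda$, possibly empty. Thus a nest has
the form
\begin{equation}\label{nest}
C=\{(i_1,j_1),\ldots,(i_d,j_d)\},\qquad i_d<\cdots<i_1<j_1<\cdots<j_d.
\end{equation}
\end{df}

A nest is determined by its set of ends $E(C)$, which can be any subset of
$\{1,\ldots,n\}$ of even cardinality. So there are $2^{n-1}$ nests, and the
largest ones have $\lfloor n/2\rfloor$ arcs.

For $\alpha=(i,j)\in\Lambda$ define $\phi_\alpha\colon M\to B$ by
\[\phi_\alpha(a_k)=\begin{cases}p&\text{if }k\leq i,\\
1&\text{if }i<k<j,\\ q&\text{if }k\geq j.\end{cases}\]
This respects (\ref{rel}). Indeed, if the smallest letter of a relation goes
to $p$ and the largest to $q$, then all three words go to the image of the
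middle letter. Otherwise the images of the letters commute.

\begin{nota}
Let $\deg w\in\N^n$ record the number of occurrences of each generator in
$w\in M$. Homogeneous elements of $R$ are understood with respect to this
degree. For $\mu\in\Z^n$ and $w\in M$ put
\[\eps_{(i,j)}(\mu)=\sum_{k\leq i}\mu_k-\sum_{k\geq j}\mu_k,\qquad
\eps_\alpha(w)=\eps_\alpha(\deg w),\qquad
\phi_\alpha(w)=p^{u_\alpha(w)}q^{v_\alpha(w)}.\]
Letting $\alpha$ vary, we get vectors $\eps(\mu),\eps(w),u(w),v(w)$ in
$\Z^\Lambda$. For $\mu\in\N^n$ let $[\mu]=a_n^{\mu_n}\cdots a_1^{\mu_1}$.
\end{nota}

The multiplication rule of $B$ gives $u(w)=v(w)+\eps(w)$ and
\begin{equation}\label{prod}
v(ww')=\max\{v(w'),\,v(w)-\eps(w')\}.
\end{equation}
Since $\phi_\alpha([\mu])$ is a power of $q$ followed by a power of $p$, we
also have
\begin{equation}\label{sorted}
u([\mu])=\eps(\mu)^+,\qquad v([\mu])=\eps(\mu)^-.
\end{equation}
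In particular, $v([\mu])\leq v(w)$ for every $w$ of degree $\mu$.

\begin{lem}\label{mono}
If $\alpha\leq\beta$ and $w\in M$, then $\eps_\alpha(w)\leq\eps_\beta(w)$,
$u_\alpha(w)\leq u_\beta(w)$ and $v_\alpha(w)\geq v_\beta(w)$.
\end{lem}

\begin{proof}
The first inequality holds for the generators, hence for all $w$. Fix a word
representing $w$. By (\ref{prod}), $v_\alpha(w)$ is the maximum of
$-\eps_\alpha$ over its suffixes, including the empty one. Hence $u_\alpha(w)$
is the maximum of $\eps_\alpha$ over its prefixes. The other two inequalities
follow.
\end{proof}

\begin{lem}\label{coord}
\textup{(a)} An element $w\in M$ is determined by $\deg w$ and $v(w)$.

\textup{(b)} There are elements $w_T\in M$, for $T\subseteq\Lambda$, all of
the same degree, such that $v(w_T)=v(w_\emptyset)+\mathbf 1_T$. Here
$\mathbf 1_T$ is the characteristic vector of $T$.
\end{lem}

\begin{proof}
Let $w$ be as in (\ref{canon}) and let $\mu=\deg w$. The map $\phi_{(i,j)}$
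sends $b_1\cdots b_{j-1}$ to a power of $p$. For $l\geq j$ it sends the
factors $a_la_m$ of $b_l$ with $m\leq i$ to $1$, and no letter of the other
factors of $b_l$ goes to $p$. Therefore
\[v_{(i,j)}(w)=\sum_{l\geq j}\mu_l-c_{ij},\qquad\text{where }
c_{ij}=\sum_{l\geq j,\ m\leq i}k_{lm}.\]
The linear map $(k_{ji})_{i<j}\mapsto(c_{ij})_{i<j}$ is invertible over $\Z$,
with inverse
\begin{equation}\label{inv}
k_{ji}=c_{ij}-c_{i-1,j}-c_{i,j+1}+c_{i-1,j+1},
\end{equation}
where terms with an index $0$ or $n+1$ are zero. So $\mu$ and $v(w)$ determine
all $k_{ji}$ with $i<j$, and then $\mu$ determines all $k_{ll}$. This proves
(a).

For (b), start with $k_{ji}=2$ for all $i<j$ and subtract $\mathbf 1_T$ from
$(c_{ij})$. By (\ref{inv}) the new exponents lie between $0$ and $4$. Hence
$k_{ll}\geq0$ can be chosen so that the degree is $(4n,\ldots,4n)$. The
resulting element is $w_T$.
\end{proof}

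For $(i,j)=(1,n)$ the next lemma is contained in the proof of
\cite[Proposition~3.1]{KO}.

\begin{lem}\label{ends}
If $i<j$ and a prime ideal of $R$ contains $a_ja_i$, then it contains $a_i$
or $a_j$.
\end{lem}

\begin{proof}
Let $m=|\Lambda|+1$. It is enough to show that
$(Ra_jRa_iR)^m\subseteq Ra_ja_iR$. Let $w=w_m\cdots w_1$, where every
$w_t\in M$ involves both $a_i$ and $a_j$. By (\ref{prod}),
\[v_\alpha(w)=\max_{1\leq t\leq m}
\{v_\alpha(w_t)-\eps_\alpha(w_{t-1}\cdots w_1)\}.\]
For each $\alpha$ choose an index at which this maximum is attained. Some
index $t$ is never chosen. Put $\mu=\deg w_t$. Since $v([\mu])\leq v(w_t)$,
replacing $w_t$ by $[\mu]$ changes neither $\deg w$ nor $v(w)$. Thus
$w\in M[\mu]M$ by Lemma~\ref{coord}.

The word $[\mu]$ is nonincreasing and has a factor of the form $a_jya_i$. The
relations $a_la_ka_i=a_la_ia_k$, for $i\leq k\leq l$, move the last letter of
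this factor to the left through $y$. So $a_jya_i=a_ja_iy$, and
$w\in Ma_ja_iM$.
\end{proof}

\begin{nota}\label{restr}
For $X\subseteq\{1,\ldots,n\}$ let $M_X=\langle a_k\colon k\in X\rangle$.
Since (\ref{rel}) preserves degrees, $M_X$ is the Chinese monoid on these
generators. Its set of arcs $\Lambda_X$ consists of the arcs with both ends in
$X$. For $\alpha=(i,j)\in\Lambda$ put
\[\alpha^X=\bigl(\max\{k\in X\colon k\leq i\},\
\min\{k\in X\colon k\geq j\}\bigr),\]
provided that both sets are nonempty. Then $\phi_\alpha$ and
$\phi_{\alpha^X}$ agree on $M_X$. If $\alpha^X$ is undefined, then
$\phi_\alpha(w)$ depends only on $\deg w$ for $w\in M_X$. For a nest $C$, let
$C^X$ be the set of those $\alpha^X$, $\alpha\in C$, which are defined.
\end{nota}

\subsection{The ideals $P(C,\fa)$ and their factor algebras}\label{s-ideals}

Let $S=K[x_1,\ldots,x_n]$. A nest $C$ defines a $\Z^C$-grading
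$S=\bigoplus_c S_c$ in which the monomial $x^\mu$ has \emph{weight}
$\eps_C(\mu)=(\eps_\alpha(\mu))_{\alpha\in C}$. Elements and ideals
homogeneous for this grading are called \emph{$C$-homogeneous}. Elements of
the monoid $B^C$ are written as $p^uq^v$ with $u,v\in\N^C$.

\begin{df}
For a prime ideal $\fa$ of $S$ let $X(\fa)=\{k\colon x_k\notin\fa\}$. The
pair $(C,\fa)$ is \emph{admissible} if $C$ is a nest, $\fa$ is a
$C$-homogeneous prime and $E(C)\subseteq X(\fa)$. Define a homomorphism
\[\pi_C\colon R\to S[B^C],\qquad
\pi_C(w)=x^{\deg w}\,(\phi_\alpha(w))_{\alpha\in C}\quad(w\in M),\]
and put
\[P(C,\fa)=\pi_C^{-1}(\fa[B^C]),\qquad I_C=P(C,0)=\ker\pi_C,\qquad
A_C=\pi_C(R).\]
\end{df}

The ideal $I_C$ is spanned by the differences $w-w'$ of elements of $M$ such
that $\deg w=\deg w'$ and $v_\alpha(w)=v_\alpha(w')$ for all $\alpha\in C$.

We need the following facts on bicyclic algebras. They are essentially known,
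see \cite{jac,bav}, and we include the short proof.

\begin{lem}\label{bic}
Let $Z$ be a commutative ring and $Q=Z[B^d]$. Let $p_t,q_t$ generate the
$t$-th factor $B$, and put $e_t=1-p_tq_t$ and $e=e_1\cdots e_d$. Then
$eQe=Ze\simeq Z$. The primes of $Q$ containing none of $e_1,\ldots,e_d$ are
exactly the ideals $\fp Q$ with $\fp\in\Spec Z$.
\end{lem}

\begin{proof}
The first claim follows from $e^2=e$ and $q_te=ep_t=0$. Let $\fp\in\Spec Z$
and $f=\sum g_{uv}p^uq^v\notin\fp Q$, where $g_{uv}\in Z$. Choose a minimal
pair $(u,v)$ with $g_{uv}\notin\fp$. The product
$eq^u(p^{u'}q^{v'})p^ve$ is zero unless $u'\leq u$ and $v'\leq v$. Hence
$eq^ufp^ve\in(g_{uv}+\fp)e$. Thus every ideal not contained in $\fp Q$
contains an element $ge$ with $g\in Z\setminus\fp$. It follows that $\fp Q$ is
prime, and clearly it contains no $e_t$.

Conversely, let $P$ be a prime containing no $e_t$. Since $Q$ is the $d$-th
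tensor power of $Z[B]$ over $Z$, we have $(Qe_1Q)\cdots(Qe_dQ)=QeQ$. So
$e\notin P$. As $Z$ is central, $\fp=P\cap Z$ is prime and $ge\notin P$ for
$g\in Z\setminus\fp$. By the previous paragraph, $P=\fp Q$.
\end{proof}

\begin{nota}\label{loc}
Let $C$ be as in (\ref{nest}), and identify $\Z^C$ with $\Z^d$. Let
$\lambda_t=(1,\ldots,1,0,\ldots,0)$, with $t$ entries $1$. Then $x_{i_t}$ has
weight $\lambda_t$, $x_{j_t}$ has weight $-\lambda_t$, and the weight $c(k)$
of any variable $x_k$ is $0$ or one of the $\pm\lambda_t$. In
$\widehat S=S[x_k^{-1}\colon k\in E(C)]$ put
\[y_t=x_{i_t}x_{i_{t-1}}^{-1},\qquad z_t=x_{i_t}x_{j_t},\qquad
\tilde x_k=x_ky^{-c(k)},\qquad z=z_1\cdots z_d,\]
with the convention $x_{i_0}=1$. The weights of $y_1,\ldots,y_d$ form the
standard basis of $\Z^d$. This change of variables gives
$\widehat S=Z_C[y_1^{\pm1},\ldots,y_d^{\pm1}]$, where
\[Z_C=K[z_1^{\pm1},\ldots,z_d^{\pm1}][\tilde x_k\colon k\notin E(C)]\]
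is the component of weight zero. Consequently, the equality
$\fa\widehat S=\fp\widehat S$ defines a bijection between the admissible pairs
$(C,\fa)$ with this $C$ and the primes $\fp$ of $Z_C$. We say that $\fp$
\emph{corresponds} to $(C,\fa)$.

The elements $\tp_t=y_tp_t$ and $\tq_t=y_t^{-1}q_t$ generate a copy of $B^d$
in $\widehat S[B^C]$. We put
\[Q_C=\bigoplus_{u,v\in\N^d}Z_C\,\tp^u\tq^v\simeq Z_C[B^d].\]
\end{nota}

The first assertion below is a version of \cite[Proposition~2.2.11]{JO}.

\begin{prop}\label{prime}
The elements $z_t=\pi_C(a_{j_t}a_{i_t})$ are central in $A_C$, and
$A_C[z^{-1}]=Q_C$. If $\fp$ corresponds to an admissible pair $(C,\fa)$, then
$P(C,\fa)=\pi_C^{-1}(\fp Q_C)$, and this ideal is prime.
\end{prop}

\begin{proof}
We have $\pi_C(a_{i_t})=\tp_1\cdots\tp_t$ and
$\pi_C(a_{j_t})=z_t\tq_1\cdots\tq_t$. For $k\notin E(C)$ we have
$\pi_C(a_k)=\tilde x_k\tp^u\tq^v$ with $u=c(k)^+$ and $v=c(k)^-$. This gives
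the formula for $z_t$ and the inclusion $A_C[z^{-1}]\subseteq Q_C$. The
opposite inclusion follows from
\begin{gather*}
\tp_t=(\tq_1\cdots\tq_{t-1})(\tp_1\cdots\tp_t),\qquad
\tq_t=(\tq_1\cdots\tq_t)(\tp_1\cdots\tp_{t-1}),\\
\tilde x_k=\tq^u\pi_C(a_k)\tp^v.
\end{gather*}
Next, $\fp Q_C=Q_C\cap(\fp\widehat S)[B^C]$ and $\fp\widehat S\cap S=\fa$, so
$P(C,\fa)=\pi_C^{-1}(\fp Q_C)$. The ideal $\fp Q_C$ is prime by
Lemma~\ref{bic}. Its intersection with $A_C$ is prime because $Q_C$ is a
central localization of $A_C$.
\end{proof}

The algebra $A_C$ can also be described without localizing.

\begin{prop}\label{acc}
For every nest $C$ we have
$A_C=\bigoplus_{u,v\in\N^C}S_uS_{-v}\,p^uq^v$. Moreover, $A_C$ satisfies the
ascending chain condition on ideals.
\end{prop}

\begin{proof}
Consider the commutative algebras $A^+=\bigoplus_{u\geq0}S_up^u$ and
$A^-=\bigoplus_{v\geq0}S_{-v}q^v$. They lie in $A_C$ by (\ref{sorted}), and
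each $\pi_C(a_k)$ lies in one of them. So the first claim, which says that
$A_C=A^+A^-$, will follow from $A^-A^+\subseteq A^+A^-$.

The space $A^-A^+$ is spanned by elements of the form
$x^\mu p^{c^+}q^{c^-}$ with $c=\eps_C(\mu)$. It suffices to find a monomial of
weight $c^+$ dividing $x^\mu$, since the cofactor then has weight $-c^-$. Put
$c_{d+1}=0$, so that $c=\sum_t(c_t-c_{t+1})\lambda_t$. In $x^\mu$, the number
of variables of weight $\lambda_t$ minus the number of those of weight
$-\lambda_t$, counted with multiplicities, is therefore $c_t-c_{t+1}$. The
integer $m_t=c_t^+-c_{t+1}^+$ lies between $0$ and $c_t-c_{t+1}$. Hence for
each $t$ we can select $|m_t|$ of these variables with total weight
$m_t\lambda_t$. The product of all selected variables has weight $c^+$.

By Gordan's lemma the monoids $\{\mu\in\N^n\colon\eps_C(\mu)\geq0\}$ and
$\{\mu\in\N^n\colon\eps_C(\mu)\leq0\}$ are finitely generated. Their algebras
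are $A^+$ and $A^-$, so $A^+\otimes_KA^-$ is a commutative noetherian ring.
Let it act on $A_C$ by $(f\otimes g)\cdot a=fag$. Then $A_C$ is a cyclic
module and its ideals are submodules. This proves the second claim.
\end{proof}

\section{Prime ideals in $K[M]$}\label{r-primes}

In Part~\ref{s-nil} we show that the intersection of the ideals $I_C$ is
nilpotent, with a bound which will later turn out to be exact. Inclusions
between the ideals $P(C,\fa)$ are found in Part~\ref{s-incl}. These results
are combined in Part~\ref{s-main}.

\subsection{The intersection of the ideals $I_C$}\label{s-nil}

\begin{nota}
Let $N$ be the intersection of the ideals $I_C$ over all nests $C$. It is a
homogeneous ideal. Put
\[r_n=\binom n2-\Bigl\lfloor\frac n2\Bigr\rfloor
=\Bigl\lfloor\frac{(n-1)^2}{2}\Bigr\rfloor.\]
For $h\in\Z^\Lambda$ let $\chi_h\colon R\to K$ be the linear map whose value
at $w\in M$ is $1$ if $v(w)\leq h$, and $0$ otherwise. Finally, let
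\begin{align*}
U(h)&=\{\beta\in\Lambda\colon h_\alpha<h_\beta\text{ for some }\alpha<\beta\},\\
L(h)&=\{\alpha\in\Lambda\colon h_\beta<h_\alpha\text{ for some }\beta>\alpha\}.
\end{align*}
\end{nota}

If $f,g\in R$ and $g$ is homogeneous of degree $\mu$, then (\ref{prod}) gives
\begin{equation}\label{chi}
\chi_h(fg)=\chi_{h+\eps(\mu)}(f)\,\chi_h(g).
\end{equation}
By Lemma~\ref{mono}, for $\mu\in\N^n$ we also have
\begin{equation}\label{UL}
U(h)\subseteq U(h+\eps(\mu)),\qquad L(h)\supseteq L(h+\eps(\mu)).
\end{equation}
The key observation is that elements of $N$ force both inclusions to be
strict.

\begin{lem}\label{cross}
Let $f\in N$ be homogeneous of degree $\mu$, let $\chi_h(f)\neq0$, and put
$h'=h+\eps(\mu)$. Then there are arcs $\alpha<\beta$ with
$\alpha\in L(h)\setminus L(h')$ and $\beta\in U(h')\setminus U(h)$.
\end{lem}

\begin{proof}
In this proof $w$ ranges over the elements of $M$ of degree $\mu$. Put
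\[s_\gamma(w)=h_\gamma-v_\gamma(w)=h'_\gamma-u_\gamma(w),\]
so that $\chi_h(w)=1$ exactly when $s_\gamma(w)\geq0$ for all
$\gamma\in\Lambda$. By Lemma~\ref{mono},
\begin{equation}\label{slack}
h_\beta-h_\alpha\leq s_\beta(w)-s_\alpha(w)\leq h'_\beta-h'_\alpha
\qquad\text{for }\alpha<\beta.
\end{equation}
Call $T\subseteq\Lambda$ \emph{sufficient} if, for every $w$, the inequalities
$s_\gamma(w)\geq0$ for $\gamma\in T$ imply $\chi_h(w)=1$. By (\ref{slack}),
the minimum of $s_\gamma(w)$ over $\gamma\in\Lambda$ is never attained at an
arc of $U(h)\cup L(h')$. So the complement of this set is sufficient. Let $T$
be a minimal sufficient subset of the complement.

The value $\chi_h(w)$ depends only on the numbers $v_\gamma(w)$ with
$\gamma\in T$. If $T$ were a nest, $\chi_h$ would thus vanish on the component
of degree $\mu$ of $I_T$, which contains $f$. Hence $T$ contains two arcs
$\alpha<\beta$. If $h_\alpha\leq h_\beta$, then $T\setminus\{\beta\}$ is
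sufficient by (\ref{slack}). If $h'_\beta\leq h'_\alpha$, then so is
$T\setminus\{\alpha\}$. Minimality of $T$ therefore gives
$h_\beta<h_\alpha$ and $h'_\alpha<h'_\beta$. So $\alpha\in L(h)$ and
$\beta\in U(h')$, while neither arc lies in $U(h)\cup L(h')$.
\end{proof}

\begin{thm}\label{upper}
$N^{r_n+1}=0$.
\end{thm}

\begin{proof}
Suppose that $f=f_r\cdots f_1\neq0$, with all $f_t\in N$ homogeneous. Choose
$w$ in the support of $f$ with $v(w)$ minimal, and put $h^0=v(w)$. By
Lemma~\ref{coord}(a), $\chi_{h^0}(f)$ is the coefficient of $w$ in $f$, so it
is nonzero. Let $h^t=h^{t-1}+\eps(\deg f_t)$. By (\ref{chi}),
$\chi_{h^{t-1}}(f_t)\neq0$ for every $t$. Lemma~\ref{cross} provides arcs
$\alpha_t<\beta_t$ with
\[\alpha_t\in L(h^{t-1})\setminus L(h^t),\qquad
\beta_t\in U(h^t)\setminus U(h^{t-1}).\]
By (\ref{UL}), the arcs $\alpha_1,\ldots,\alpha_r$ are distinct, and so are
$\beta_1,\ldots,\beta_r$.

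We now count as in Fulkerson's proof of Dilworth's theorem \cite{fulk}. The
directed graph on $\Lambda$ with the $r$ edges $\alpha_t\to\beta_t$ has no
directed cycles, and all its indegrees and outdegrees are at most $1$. So it
is a disjoint union of $|\Lambda|-r$ directed paths, counting isolated
vertices. Each path is a chain in $\Lambda$, and so it meets a nest at most
once. Taking a nest with $\lfloor n/2\rfloor$ arcs, we get
$|\Lambda|-r\geq\lfloor n/2\rfloor$. Thus $r\leq r_n$.
\end{proof}

\subsection{Inclusions between the ideals $P(C,\fa)$}\label{s-incl}

\begin{thm}\label{incl}
Let $(C,\fa)$ and $(D,\fb)$ be admissible pairs and let $X=X(\fb)$. Then
$P(C,\fa)\subseteq P(D,\fb)$ if and only if $\fa\subseteq\fb$ and
$D\subseteq C^X$.
\end{thm}

\begin{proof}
Assume the two conditions. For each $\delta\in D$ choose
$\gamma(\delta)\in C$ with $\gamma(\delta)^X=\delta$. The map $B^C\to B^D$
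selecting the coordinates $\gamma(\delta)$ induces a homomorphism
\[(S/\fa)[B^C]\to(S/\fb)[B^D].\]
It sends the class of $\pi_C(a_k)$ to the class of $\pi_D(a_k)$. For $k\in X$
this follows from Notation~\ref{restr}, and for $k\notin X$ it holds because
$x_k\in\fb$. Hence $P(C,\fa)\subseteq P(D,\fb)$.

Conversely, assume this inclusion. Let $g=\sum\kappa_\mu x^\mu\in\fa$ be
$C$-homogeneous of weight $c$, where $\kappa_\mu\in K$, and put
$f=\sum\kappa_\mu[\mu]$. By (\ref{sorted}), $\pi_C(f)=g\,p^{c^+}q^{c^-}$. So
$f\in P(C,\fa)$, and therefore all coefficients of $\pi_D(f)$ lie in $\fb$.
Their sum is $g$. This shows that $\fa\subseteq\fb$.

Suppose that $\delta\in D\setminus C^X$. Since $\delta\in\Lambda_X$,
Lemma~\ref{coord}(b) applied to $M_X$ gives $w,w'\in M_X$ of the same degree
$\mu$ such that $\phi_\delta(w)\neq\phi_\delta(w')$, while
$\phi_\gamma(w)=\phi_\gamma(w')$ for all other $\gamma\in\Lambda_X$. By
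Notation~\ref{restr}, $\phi_\gamma(w)=\phi_\gamma(w')$ for all $\gamma\in C$.
Thus $w-w'\in I_C\subseteq P(C,\fa)$. But $x^\mu\notin\fb$, so
$w-w'\notin P(D,\fb)$. This contradiction shows that $D\subseteq C^X$.
\end{proof}

\subsection{Prime ideals as admissible pairs}\label{s-main}

We can now describe the whole spectrum.

\begin{thm}\label{main}
Let $M$ be the Chinese monoid of rank $n$ and let $K$ be any field.
\begin{enumerate}
\item[(a)] The map $(C,\fa)\mapsto P(C,\fa)$ is a bijection from the set of
admissible pairs onto $\Spec K[M]$. Thus, as a set, $\Spec K[M]$ is the
disjoint union of the $2^{n-1}$ sets $\Spec Z_C$.
\item[(b)] $P(C,\fa)\subseteq P(D,\fb)$ if and only if $\fa\subseteq\fb$ and
$D\subseteq C^{X(\fb)}$.
\item[(c)] If $\bar S=S/\fa$, with the grading defined by $C$, then
\[K[M]/P(C,\fa)\simeq\bigoplus_{u,v\in\N^C}\bar S_u\bar S_{-v}\,p^uq^v
\subseteq\bar S[B^C].\]
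The localization of this algebra at the central element $z$ is isomorphic to
$(Z_C/\fp)[B^{|C|}]$, where $\fp$ corresponds to $(C,\fa)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (b) is Theorem~\ref{incl}. Assertion (c) follows from
Propositions~\ref{prime} and~\ref{acc}, and the first of them shows that the
ideals $P(C,\fa)$ are prime. If $P(C,\fa)=P(D,\fb)$, then $\fa=\fb$ by (b).
For $X=X(\fa)$ we then have $C^X=C$ and $D^X=D$, so (b) also gives $C=D$.

It remains to show that every prime $P$ of $R$ occurs. Let
$X=\{k\colon a_k\notin P\}$. Then $R=K[M_X]+P$, so $P\cap K[M_X]$ is a prime
ideal of $K[M_X]$. We claim that it contains $I_C\cap K[M_X]$ for some nest
$C\subseteq\Lambda_X$. If $|X|\leq1$, take $C=\emptyset$. Otherwise the
product of all these ideals is nilpotent, by Theorem~\ref{upper} applied to
$M_X$, and the claim follows. Every homogeneous element of $R$ outside
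$K[M_X]$ belongs to $P$. Hence $I_C\subseteq P$. Choose a minimal nest
$C\subseteq\Lambda_X$ with this property, and use Notation~\ref{loc}.

By Lemma~\ref{ends}, the prime ideal $\pi_C(P)$ of $A_C$ contains none of the
central elements $z_t$. So it extends to a prime ideal $P'$ of
$Q_C=A_C[z^{-1}]$, and $P=\pi_C^{-1}(P')$.

Suppose that $1-\tp_t\tq_t\in P'$ for some $t$, and let
$C'=C\setminus\{(i_t,j_t)\}$. If $w,w'\in M$ satisfy
$\pi_{C'}(w)=\pi_{C'}(w')$, then $\deg w=\deg w'$, and hence
\[\pi_C(w)=g\,\tp_t^{\,l}\tq_t^{\,m},\qquad
\pi_C(w')=g\,\tp_t^{\,l'}\tq_t^{\,m'}\]
with a common $g\in Q_C$ and $l-m=l'-m'$. Modulo $P'$ the elements
$\tp_t,\tq_t$ are mutually inverse, so $w-w'\in P$. Thus $I_{C'}\subseteq P$,
contrary to the choice of $C$.

Lemma~\ref{bic} now gives $P'=\fp Q_C$ for some $\fp\in\Spec Z_C$. By
Proposition~\ref{prime}, $P=P(C,\fa)$ for the corresponding admissible pair.
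\end{proof}

\begin{rem}
Every prime contains some $I_C$, and $I_C\subseteq I_D$ exactly when
$D\subseteq C$. So the minimal primes are the ideals $I_C$ with $C$ a maximal
nest. This recovers \cite[Theorem~2.3.2]{JO}, where a leaf of the tree
corresponds to the set of its arcs.
\end{rem}

\begin{ex}
Let $n=3$. The empty nest contributes $\Spec K[x_1,x_2,x_3]$. Each of the
arcs $(1,2),(1,3),(2,3)$ is a maximal nest and contributes a copy of
$\Spec K[z^{\pm1},x]$. For $X=\{1,3\}$ all three arcs satisfy
$\alpha^X=(1,3)$. So $P(\{(1,3)\},Sx_2)=Ra_2R$ contains all three minimal
primes.
\end{ex}

\section{Applications}\label{r-appl}

Part~\ref{s-index} determines the nilpotency index of the radical. Simple
modules and homomorphic images of $R$ are treated in Part~\ref{s-prim}, and
chains of primes in Part~\ref{s-chains}.

\subsection{The nilpotency index of the radical}\label{s-index}

The ideal $N$ is nilpotent and is an intersection of primes, so it is the
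prime radical of $R$. It equals $J(R)$ by \cite[Corollary~3.1.2]{JO}, or by
Theorem~\ref{prim} below. We shall show that the bound of Theorem~\ref{upper}
is attained.

Write $\alpha\lessdot\beta$ if $\alpha=(i,j)$ and $\beta$ is an arc equal to
$(i+1,j)$ or $(i,j+1)$. We call this a \emph{cover}, with \emph{label} $i+1$
or $j$, respectively. The label $k$ satisfies $1<k<n$ and
\begin{equation}\label{label}
\eps_\beta(\xi)-\eps_\alpha(\xi)=\xi_k\qquad\text{for all }\xi\in\Z^n.
\end{equation}

\begin{lem}\label{path}
Let $n\geq3$ and $r=r_n$. There exist $g\in\Z^\Lambda$, vectors
$\xi^1,\ldots,\xi^r\in\Z^n$ and covers $\alpha_t\lessdot\beta_t$, for
$1\leq t\leq r$, such that
\begin{enumerate}
\item[(i)] $\xi^t_k<\xi^{t+1}_k$ whenever $t<r$ and $1<k<n$;
\item[(ii)] $g+\eps(\xi^t)$ is zero at $\alpha_t$ and $\beta_t$, and positive
at all other arcs.
\end{enumerate}
\end{lem}

\begin{proof}
Changing the first coordinate of $\xi^t$ adds a constant vector to
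$\eps(\xi^t)$. So in place of (ii) it is enough that $g+\eps(\xi^t)$ attain
its minimum exactly at $\alpha_t$ and $\beta_t$.

Call $i+j$ the \emph{level} of $(i,j)$. For $3\leq s\leq 2n-2$, the set
$\Gamma_s$ of arcs of levels $s$ and $s+1$ consists of the arcs
\[\bigl(\lceil(s-\ell)/2\rceil,\lceil(s+\ell)/2\rceil\bigr),\qquad
1\leq\ell\leq m_s=\min\{s-1,2n-s\}.\]
When $\ell$ grows by $1$, one end moves outwards by $1$. The two arcs form a
cover whose label is the old position of that end. Thus $\Gamma_s$ is a path
which alternates between the two levels and whose edges have distinct labels.
Identify it with a segment of the infinite zigzag
\[\cdots\gtrdot\sigma_0\lessdot\tau_0\gtrdot\sigma_1\lessdot\tau_1
\gtrdot\sigma_2\lessdot\tau_2\gtrdot\cdots\]
as follows. If an endpoint of the path has level $s$, start there with
$\sigma_1$. Otherwise $m_s$ is odd, and we start at either endpoint with
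$\tau_0$. In both cases $\sigma_l,\tau_l\in\Gamma_s$ for
$1\leq l\leq\lfloor m_s/2\rfloor$. For each such $l$ put
\[H_l(\sigma_m)=2(l-m)^2,\qquad H_l(\tau_m)=2(l-m)^2+(l-m).\]
This function vanishes at $\sigma_l,\tau_l$ and is positive elsewhere. Its
increments along the covers are
\[H_l(\tau_m)-H_l(\sigma_m)=l-m,\qquad
H_l(\tau_m)-H_l(\sigma_{m+1})=5(l-m)-2.\]
Define $\eta^{s,l}\in\Z^n$ by letting $\eta^{s,l}_k$ be the increment along
the edge of $\Gamma_s$ with label $k$, or $l$ if there is no such edge. All
coordinates of $\eta^{s,l}$ increase strictly with $l$. By (\ref{label}),
$\eps(\eta^{s,l})-H_l$ is constant on $\Gamma_s$.

Choose an integer $c$ greater than all numbers $2|\eta_k^{s,l}|$, and put
\[g_{(i,j)}=c\binom{i+j}{2},\qquad \xi^{s,l}=\eta^{s,l}-cs\,(1,\ldots,1).\]
Let $h=g+\eps(\xi^{s,l})$. For a cover $\alpha\lessdot\beta$ with label $k$
and with $\alpha$ of level $s'$ we get
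\[h_\beta-h_\alpha=c(s'-s)+\eta^{s,l}_k.\]
This is positive if $s'>s$ and negative if $s'<s$. Every arc of level greater
than $s+1$ covers some arc, and every arc of level less than $s$ is covered by
some arc. So $h$ attains its minimum only on $\Gamma_s$. There $h-H_l$ is
constant, and hence the minimum is attained exactly at the cover
$\sigma_l\lessdot\tau_l$.

List the vectors $\xi^{s,l}$ by decreasing $s$ and, for fixed $s$, by
increasing $l$. Then (i) holds by the choice of $c$. The length of the list is
\[\sum_{s=3}^{2n-2}\Bigl\lfloor\frac{m_s}2\Bigr\rfloor
=2\sum_{m=2}^{n-1}\Bigl\lfloor\frac m2\Bigr\rfloor
=2\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor=r_n.\qedhere\]
\end{proof}

\begin{thm}\label{index}
Over every field, the Jacobson radical of the Chinese algebra of rank $n$ has
nilpotency index exactly $\lfloor(n-1)^2/2\rfloor+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{upper}, it remains to show that $N^r\neq0$ for $n\geq3$ and
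$r=r_n$. Take the data of Lemma~\ref{path} and the elements $w_T$ of
Lemma~\ref{coord}(b). Let $\omega$ be their common degree, let
$v^0=v(w_\emptyset)$, and put
\[f_t=w_\emptyset-w_{\{\alpha_t\}}-w_{\{\beta_t\}}+w_{\{\alpha_t,\beta_t\}}.\]
Every nest $C$ omits $\alpha_t$ or $\beta_t$, so the four terms of
$\pi_C(f_t)$ cancel in pairs. Hence $f_t\in N$.

Choose $\theta^t\in\Z^n$ such that $\eps(\theta^t)$ agrees with $v^0$ at
$\alpha_t$ and $\beta_t$. This is possible by (\ref{label}): first adjust the
coordinate given by the label, and then the first coordinate. For a positive
integer $m$ put
\begin{align*}
h^t&=m\bigl(g+\eps(\xi^t)\bigr)+\eps(\theta^t)&&(1\leq t\leq r),\\
\nu^t&=m(\xi^{t+1}-\xi^t)+\theta^{t+1}-\theta^t-\omega&&(1\leq t<r).
\end{align*}
Fix a sufficiently large $m$. Then (ii) gives $h^t\geq v^0$, with equality at
$\alpha_t$ and $\beta_t$. Consequently $\chi_{h^t}(f_t)=1$. By (i), also
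$\nu^t_k\geq0$ for $1<k<n$. Adding a multiple of $(1,0,\ldots,0,1)$ to
$\nu^t$ does not change $\eps(\nu^t)$, so we may assume that $\nu^t\in\N^n$.

For $t<r$ let $\hat h^t=h^t+\eps(\omega)$. Then
\[\hat h^t\geq v^0+\eps(\omega)=u(w_\emptyset)\geq0,\qquad
\hat h^t+\eps(\nu^t)=h^{t+1}\geq0.\]
By (\ref{sorted}) this means that $v([\nu^t])\leq\hat h^t$, so
$\chi_{\hat h^t}([\nu^t])=1$. Repeated use of (\ref{chi}) now yields
\[\chi_{h^1}\bigl(f_r\,[\nu^{r-1}]\,f_{r-1}\cdots f_2\,[\nu^1]\,f_1\bigr)=1.\]
This product is therefore a nonzero element of $N^r$.
\end{proof}

For $n=3,4,5,6,7$ the indices are $3,5,9,13,19$.

\subsection{Simple modules and homomorphic images of $K[M]$}\label{s-prim}

The following theorem extends the classification of \cite{KO} to all fields.

\begin{thm}\label{prim}
Let $\fp$ correspond to an admissible pair $(C,\fa)$, and let $d=|C|$. The
ideal $P=P(C,\fa)$ is primitive if and only if $\fp$ is maximal. In this case
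$F=Z_C/\fp$ is a finite extension of $K$, $R/P\simeq F[B^d]$, and $F[B^d]e$ is
the only simple module with annihilator $P$, up to isomorphism. Here $e$ is
the idempotent of Lemma~\ref{bic}. Moreover, every prime ideal of $R$ is an
intersection of primitive ideals.
\end{thm}

\begin{proof}
For arbitrary $\fp$ put $F=Z_C/\fp$ and $Q=F[B^d]=(R/P)[z^{-1}]$. Let $V$ be a
simple module with annihilator $P$. The nonzero central element $z$ of $R/P$
acts bijectively on $V$, so $V$ is a faithful simple $Q$-module. Then $eV$ is
a faithful simple module over the commutative ring $eQe\simeq F$. Hence $F$ is
a field.

Conversely, let $F$ be a field. It is finite over $K$ by the Nullstellensatz.
Thus $z^{-1}\in K[z]$ in $F$, and $R/P=Q$. Since $Q$ is prime and $eQe$ is a
field, $Qe$ is a minimal left ideal and a faithful module. If $V$ is any
faithful simple $Q$-module, choose $y\in V$ with $ey\neq0$. Then
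$V=Qey\simeq Qe$.

Finally, every prime $\fp$ of the finitely generated commutative algebra $Z_C$
is the intersection of the maximal ideals $\fm$ containing it. Hence
$\fp Q_C=\bigcap\fm Q_C$, and Proposition~\ref{prime} gives the last claim.
\end{proof}

\begin{cor}
Every homomorphic image of $K[M]$ has finitely many minimal primes and a
nilpotent Jacobson radical.
\end{cor}

\begin{proof}
Let $I$ be a proper ideal of $R$. In a ring with the ascending chain condition
on ideals, every proper ideal contains a finite product of primes which
contain it. By Proposition~\ref{acc}, each $I+I_C$ therefore equals $R$ or
contains a finite product of primes containing $I$. By Theorem~\ref{upper},
some product of the ideals $I+I_C$, with repetitions, lies in $I$. So
$P_1\cdots P_m\subseteq I$ for some primes $P_t\supseteq I$. Every prime
minimal over $I$ is one of the $P_t$. By Theorem~\ref{prim},
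$J(R/I)\subseteq P_t/I$ for all $t$. Thus $J(R/I)^m=0$.
\end{proof}

\begin{cor}
Every prime ideal of $K[M]$ is finitely generated.
\end{cor}

\begin{proof}
A prime $P$ contains a minimal prime $I_C$. It is proved in \cite{CO} that
every minimal prime of $K[M]$ is finitely generated as an ideal. By
Proposition~\ref{acc}, so is $P/I_C$.
\end{proof}

\subsection{Chains of prime ideals of $K[M]$}\label{s-chains}

For a prime $P=P(C,\fa)$ put $\partial(P)=\dim S/\fa+|C|$, where $\dim$ is the
Krull dimension.

\begin{thm}
Every saturated chain of primes between $P\subseteq P'$ has length
$\partial(P)-\partial(P')$. Hence $K[M]$ is catenary, $K[M]/P$ has classical
Krull dimension $\partial(P)$, and $K[M]$ has classical Krull dimension
$\lfloor3n/2\rfloor$.
\end{thm}

\begin{proof}
Let $P=P(C,\fa)\subsetneq P'=P(D,\fb)$ and $X=X(\fb)$. By
Theorem~\ref{main}, $\fa\subseteq\fb$ and some $C'\subseteq C$ is mapped
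bijectively onto $D$ by $\gamma\mapsto\gamma^X$. If $\fa=\fb$, then
$D=C'\neq C$. So $\partial(P)>\partial(P')$ in all cases. For the first claim
it is now enough to find a prime $P''$ with $P\subseteq P''\subseteq P'$ and
$\partial(P'')=\partial(P)-1$.

If there is an arc $\alpha\in C\setminus C'$, take
$P''=P(C\setminus\{\alpha\},\fa)$. So assume that $C'=C$. Then $\fa\neq\fb$.
The ideal $\fb$ is generated by the $x_k$ with $k\notin X$ and by
$D$-homogeneous polynomials in the other variables. On those variables the
gradings defined by $C$ and $D$ agree. Hence $\fb$ is $C$-homogeneous.

Choose a $C$-homogeneous $g\in\fb\setminus\fa$ and a prime
$\fc\subseteq\fb$ minimal over $\fa+Sg$. Then $\fc$ is $C$-homogeneous,
because $\Z^C$ is torsion free. By the principal ideal theorem,
$\dim S/\fc=\dim S/\fa-1$. Let $Y=X(\fc)$, so that $Y\supseteq X$. For every
$\gamma\in C$ the arc $\gamma^Y$ is defined and $(\gamma^Y)^X=\gamma^X$. If
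$\gamma,\delta\in C$ and $\gamma^Y\leq\delta^Y$, then $\gamma^X\leq\delta^X$.
As $D$ is a nest, this forces $\gamma=\delta$. Thus $C^Y$ is a nest with $|C|$
arcs. Comparing the gradings as above, we see that $\fc$ is
$C^Y$-homogeneous. So $(C^Y,\fc)$ is admissible, and $P''=P(C^Y,\fc)$ has the
required properties by Theorem~\ref{main}.

Every prime $P(C,\fa)$ lies in $P(\emptyset,\fm)$ for a maximal ideal
$\fm\supseteq\fa$ of $S$, and $\partial(P(\emptyset,\fm))=0$. This gives the
dimension of $R/P$. The largest value of $\partial$ is $n+\lfloor n/2\rfloor$,
attained at $I_C$ for a largest nest $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bav}
V.~V. Bavula, \emph{The algebra of one-sided inverses of a polynomial
algebra}, Journal of Pure and Applied Algebra \textbf{214} (2010), 1874--1897;
arXiv:0903.0641.

\bibitem{cass}
J.~Cassaigne, M.~Espie, D.~Krob, J.-C. Novelli, and F.~Hivert, \emph{The
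Chinese monoid}, International Journal of Algebra and Computation \textbf{11}
(2001), 301--334.

\bibitem{plactic}
F.~Ced\'o and J.~Okni\'nski, \emph{Plactic algebras}, Journal of Algebra
\textbf{274} (2004), 97--117.

\bibitem{CO}
F.~Ced\'o and J.~Okni\'nski, \emph{Minimal spectrum and the radical of Chinese
algebras}, Algebras and Representation Theory \textbf{16} (2013), 905--930.

\bibitem{duchamp}
G.~Duchamp and D.~Krob, \emph{Plactic-growth like monoids}, Words, Languages
and Combinatorics, II (Kyoto, 1992), World Scientific, 1994, pp.~124--142.

\bibitem{fulk}
D.~R. Fulkerson, \emph{Note on Dilworth's decomposition theorem for partially
ordered sets}, Proceedings of the American Mathematical Society \textbf{7}
(1956), 701--702.

\bibitem{IM}
Z.~Izhakian and G.~Merlet, \emph{Tropical linear representations of the
Chinese monoid}, arXiv:2001.05888.

\bibitem{jac}
N.~Jacobson, \emph{Some remarks on one-sided inverses}, Proceedings of the
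American Mathematical Society \textbf{1} (1950), 352--355.

\bibitem{rank3}
J.~Jaszu\'nska and J.~Okni\'nski, \emph{Chinese algebras of rank 3},
Communications in Algebra \textbf{34} (2006), 2745--2754.

\bibitem{JO}
J.~Jaszu\'nska and J.~Okni\'nski, \emph{Structure of Chinese algebras},
Journal of Algebra \textbf{346} (2011), 31--81. Statements are numbered as in
arXiv:1009.5847.

\bibitem{KO}
{\L}.~Kubat and J.~Okni\'nski, \emph{Irreducible representations of the
Chinese monoid}, Journal of Algebra \textbf{466} (2016), 1--33;
arXiv:1601.00580.

\end{thebibliography}
\end{document}
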